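\documentclass[english,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Approximate invariants with the optimal convergence rate\\
for non-integrable Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polynomial approximate invariants (AIs) obtained by truncating a power series generally stop improving at a finite order. We construct AIs whose error tends to zero with the order on a fixed, sufficiently small aperture. For an analytic one-turn map with $d\ge2$ degrees of freedom, no low-order resonance and nondegenerate tune shift with amplitude, the AIs of order $N$ are close to the Courant--Snyder invariants in mean square. They change by at most $\exp(-cN^{1/(d+1)})$ per turn at every point of the aperture, and their ratios give the amplitude-dependent tunes. A matching lower bound shows that no construction can guarantee a better rate for this class of maps. For transverse motion in a ring, the optimal rate is therefore $\exp(-cN^{1/3})$.
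\end{abstract}

\maketitle

\section{Introduction}

Long-term motion in a storage ring is organized by the invariant tori of its one-turn map. According to Kolmogorov--Arnold--Moser (KAM) theory~\cite{arnold,poschel}, these tori fill most of a small neighborhood of the closed orbit. They are interleaved with a dense web of resonances, which in general rules out analytic constants of motion~\cite{poincare,siegel}. One therefore works with approximate invariants (AIs), functions that change little from turn to turn. Their fluctuation limits how fast a particle can escape~\cite{warnock}, and it can serve as an objective for enlarging the dynamic aperture.

Li, Xu and Hao~\cite{li2025} build polynomial AIs order by order from the square matrix of the truncated map. In their example the AIs improved up to the fifth order and then deteriorated, and they left open whether better AIs of higher order exist. The recursion leaves free coefficients at even orders, which later work selects by minimizing a residual~\cite{zolkin,li2026}. For Diophantine tunes, normal form theory bounds the error of an optimally truncated series by a quantity exponentially small in an inverse power of the amplitude~\cite{bmt}. Discrete averaging gives estimates of the same kind near resonant fixed points~\cite{gv}. These bounds tend to zero with the amplitude, but on a fixed aperture they stop improving once the optimal order is reached.

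In this paper we keep the aperture fixed and let the order $N$ grow. We show that a one-turn error $\delta$ is reached with $N=O(\log^{d+1}(1/\delta))$, and that this order is necessary in the worst case.

\section{Method}

\subsection{Setting and results}

Let $z=(q,p)\in\R^{2d}$, $d\ge2$, be Courant--Snyder coordinates, with linear invariants $J_i=(q_i^2+p_i^2)/2$. Let $F$ be a real analytic symplectic map that fixes the origin, and whose linear part rotates the $i$th plane by $2\pi\nu_i$. We assume that $k\cdot\nu\notin\Z$ for all $k\in\Z^d$ with $0<\sum_i|k_i|\le4$. Birkhoff normalization~\cite{bstt} then gives an analytic symplectic map $\Phi=\mathrm{id}+O(|z|^2)$ such that
\begin{equation}\label{eq:bnf}
\Phi^{-1}\circ F\circ\Phi=F_0+O(|z|^4).
\end{equation}
Here $F_0$ is the time-one map of $2\pi\nu\cdot J+\pi J\cdot BJ$, and the symmetric matrix $B$ is the tune shift with amplitude. We also assume $\det B\ne0$.

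The aperture is $\mathcal A_r=\{z: J_i\le r^2\text{ for all }i\}$, and $\langle\cdot\rangle$ is the mean over it. We write $J_0=r^2$.

\begin{theorem}\label{th:upper}
For every $\eta>0$ there is $r_0>0$ with the following property. For each $r\le r_0$ there are $c>0$ and $N_0$ such that, for all $N\ge N_0$, there exist real polynomials $W_0,\dots,W_d$ of degree at most $N$ which satisfy (a)--(c) with
\[
\delta_N=\exp\bigl(-cN^{1/(d+1)}\bigr).
\]
\begin{enumerate}
\item[(a)] $\langle(W_i-J_i)^2\rangle\le\eta^2r^4$.
\item[(b)] $|W_i(Fz)-W_i(z)|\le r^2\delta_N$ for every $z\in\mathcal A_r$.
\item[(c)] Let $z\in\mathcal A_r$ and $W_0(z)\ge r^2/2$. For every integer $|t|\le1/\delta_N$ we have $F^tz\in\mathcal A_{2r}$ and $|W_i(F^tz)-W_i(z)|\le r^2\delta_N$. Over these $t$ turns the betatron phases advance by $2\pi t\,\nu(z)$, up to an error of at most one radian, where
\begin{equation}\label{eq:tune}
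\nu(z)=\nu+\frac{r^2}{W_0(z)}\,B\,[W_1(z),\dots,W_d(z)]^T .
\end{equation}
\end{enumerate}
The constants can be chosen uniformly for all maps with given $\nu$ and $B$ that are holomorphic, with a given bound, on a given complex ball.
\end{theorem}

Property (a) excludes trivial solutions such as constants. Under this normalization, the rate in (b) cannot be improved even for a single AI.

\begin{theorem}\label{th:lower}
There is $\eta_0=\eta_0(d,B)>0$ with the following property. Fix $\nu$, $0<r\le1$ and a complex ball centered at the origin. There are a constant $C$ and real analytic symplectic maps $F_N=F_0+O(|z|^4)$, converging to $F_0$ uniformly on that ball, such that for all large $N$ every real polynomial $W$ of degree at most $N$ with $\langle(W-J_1)^2\rangle\le\eta_0^2r^4$ satisfies
\[
\sup_{\mathcal A_r}|W\circ F_N-W|\ge r^2\exp\bigl(-CN^{1/(d+1)}\bigr).
\]
\end{theorem}

The construction for Theorem~\ref{th:upper} has three steps. For a target accuracy $e^{-L/4}$, we first find actions that are conserved outside very thin layers around the resonances of order $O(L)$. We then multiply them by an entire function, built from the product of the small divisors, which is negligible in these layers and close to one on most of the aperture. The result is almost holomorphic, and can be approximated by polynomials of degree $O(L^{d+1})$. Theorem~\ref{th:lower} is proved in Sec.~\ref{sec:lower}. Vector norms are Euclidean unless indicated.

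\subsection{Actions outside thin resonance layers}

This step is a finite version of Arnold's iteration~\cite{arnold}, carried out for complex tunes. Fix a small $\alpha>0$, to be chosen in terms of $\eta$ and $d$, and put
\[
Q=[\alpha,1]^d,\qquad a=r^2,\qquad \omega(\xi)=\nu+aB\xi .
\]
In this subsection, constants depend neither on $r$ nor on the number $\ell$ of iterations.

Write the map~\eqref{eq:bnf} as $F_0\circ G$, and let $G_t(z)=G(tz)/t$. The symplectic isotopy $F_0^t\circ G_t$, $0\le t\le1$, is generated by an analytic Hamiltonian $2\pi\nu\cdot J+\pi J\cdot BJ+O(|z|^5)$. In the Birkhoff coordinates, set $p_i+\mathrm iq_i=r\sqrt{2I_i}\,e^{\mathrm i\theta_i}$. Then $F$ is the time-one map of
\begin{equation}\label{eq:H}
H_0=2\pi\nu\cdot I+a\,[h_0(I)+R_0(I,\theta,t)],\qquad h_0=\pi I\cdot BI,
\end{equation}
where $|R_0|\le\epsilon_0:=Cr$ for $\dist(I,Q)<\alpha/2$ and $|\im\theta|<1$. Functions of $t$ are continuous on $[0,1]$ and are extended periodically, with jumps allowed at integers.

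For $\ell\ge1$ define
\begin{equation}\label{eq:par}
\epsilon_j=\epsilon_0^{(3/2)^j}=e^{-L_j},\qquad
\rho_j=\epsilon_j^{1/10},\qquad
\sigma_j=\frac1{40\min(j+1,\ell-j)^2},\qquad
K_j=\frac{L_j}{\sigma_j},
\end{equation}
the last two for $0\le j<\ell$, and put $L=L_\ell$. For small $r$, any constant times any fixed power of $K_j$ or $\sigma_j^{-1}$ is less than $\epsilon_j^{-1/200}$, uniformly in $j$ and $\ell$. We use this without further comment.

Let $Z_j\subset\C^d$ be the union of the complex hyperplanes on which $k\cdot\omega(\xi)\in\Z$ for some $0<|k|\le K_j$. To $Z_0$ we add the set $\{\re\xi\notin Q\}$. The distance from the resonances is measured by
\[
\Delta(\xi)=\min_{j<\ell}\ \dist(\xi,Z_j)/\rho_j .
\]
At most $CK_j^{d+1}$ hyperplanes of $Z_j$ pass within distance one of $Q$. Hence, for small $r$,
\begin{equation}\label{eq:meas}
\operatorname{meas}\{x\in Q:\dist(x,Z_j)<\rho_j^{1/8}\text{ for some }j\}
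\le C\sum_jK_j^{d+1}\rho_j^{1/8}\le\alpha .
\end{equation}

\begin{lemma}\label{lem:kam}
For small $r$ and every $\ell$ there is a map $\Xi(I,\theta)\in\C^d$, defined for $I\in\C^d$ and $|\im\theta|<1/4$, periodic in $\theta$ and real at real points, such that $\Xi-I$ has supremum and Lipschitz constant at most $C\epsilon_0^{1/2}$. At any point with $|\im I|\le\alpha/8$ and $\Delta(\Xi)>2$ the following hold.
\begin{enumerate}
\item[(i)] $\Xi$ is holomorphic near the point.
\item[(ii)] If the point is real, its orbit is defined for all integers $|t|\le e^{L/4}$. Along it, $\Xi$ changes by at most $2e^{-L/2}$, and $\theta$ advances by $2\pi t\,\omega(\Xi)+O(\epsilon_0^{1/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D^\rho$ for the open $\rho$-neighborhood of $D\subset\C^d$. Start with $D_0=\{\dist(I,Q)\le\alpha/4\}$, $s_0=1$ and $\xi_0=\mathrm{id}$. Put $s_{j+1}=s_j-4\sigma_j$, so that $s_j>1/2$ for all $j\le\ell$.

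Suppose that $H_j=2\pi\nu\cdot I+a(h_j+R_j)$ is holomorphic on $D_j^{\rho_j}\times\{|\im\theta|<s_j\}$, with $|R_j|\le\epsilon_j$. Suppose also that $\nabla h_j=2\pi B\xi_j$ on $D_j^{\rho_j}$, where $\xi_j$ is defined on all of $\C^d$ and $\operatorname{Lip}(\xi_j-\mathrm{id})\le\sum_{i<j}\epsilon_i^{1/2}\le1/2$. All sets and functions in the construction are symmetric under complex conjugation. We drop the index $j$ from $R,\epsilon,\rho,\sigma,s,K$ and define
\[
D_{j+1}=\{I\in D_j:\dist(\xi_j(I),Z_j)\ge\rho\}.
\]
On $D_{j+1}^{\rho/3}$ we have $\dist(\xi_j,Z_j)\ge\rho/2$. Since $B$ is invertible, $\lambda_k=2\pi k\cdot\omega(\xi_j(I))$ satisfies $\dist(\lambda_k,2\pi\Z)\ge a\rho/C$ there, for $0<|k|\le K$.

Let $\bar R(I)$ be the mean of $R$ over $\theta$ and $t$. Let $R^{>}$ be the sum of its $\theta$-harmonics with $|k|>K$, and let $\tilde R=R-\bar R-R^{>}$. The equation
\begin{equation}\label{eq:hom}
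\partial_tS+2\pi\omega(\xi_j)\cdot\partial_\theta S=a\tilde R
\end{equation}
has the continuous time-periodic solution with harmonics
\[
S_0=a\int_0^t\tilde R_0(I,u)\,du,\qquad
S_k=\frac{a}{e^{\mathrm i\lambda_k}-1}\int_0^1e^{\mathrm i\lambda_ku}\tilde R_k(I,t+u)\,du .
\]
For every complex $\lambda$ and $0\le u\le1$ we have $|e^{\mathrm i\lambda u}/(e^{\mathrm i\lambda}-1)|\le C/\min\{1,\dist(\lambda,2\pi\Z)\}$. The $k$th harmonic of $R$ is bounded by $\epsilon e^{-s|k|}$. Thus, on $D_{j+1}^{\rho/3}\times\{|\im\theta|<s-\sigma\}$,
\[
|\tilde R|\le C\sigma^{-d}\epsilon,\qquad
|R^{>}|\le C\sigma^{-d}\epsilon^{7/4},\qquad
|S|\le C\sigma^{-d}\epsilon/\rho .
\]
Cauchy's estimate gives $|\nabla S|\le\epsilon^{3/4}$ on $D_{j+1}^{\rho/4}\times\{|\im\theta|<s-2\sigma\}$. The flow $\phi_j^u$ of $S$ at frozen $t$, for $|u|\le1$, therefore maps $D_{j+1}^{\rho/5}\times\{|\im\theta|<s-3\sigma\}$ into that set and moves points by at most $\epsilon^{3/4}$. By Eq.~\eqref{eq:hom}, the time-periodic change of variables $\phi_j^1$ turns $H_j$ into $H_{j+1}$, with $h_{j+1}=h_j+\bar R$ and
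\[
R_{j+1}=R^{>}+(R\circ\phi_j^1-R)-\int_0^1(\tilde R\circ\phi_j^u-\tilde R)\,du .
\]
Hence $|R_{j+1}|\le C\sigma^{-d-1}\epsilon^{7/4}/\rho\le\epsilon_{j+1}$.

Let $\vartheta(I)\in[0,1]$ be a $C/\rho$-Lipschitz function of $\dist(I,D_{j+1})$, equal to $1$ on $D_{j+1}^{\rho/10}$ and to $0$ outside $D_{j+1}^{\rho/6}$. Set
\[
\xi_{j+1}=\xi_j+\vartheta\,(2\pi B)^{-1}\nabla\bar R,\qquad
\psi_j=\mathrm{id}+\vartheta\,(\phi_j^{-1}|_{t=0}-\mathrm{id}).
\]
These maps are defined for all $I\in\C^d$ and $|\im\theta|\le1/2$. By Cauchy's estimate, $\xi_{j+1}-\xi_j$ and $\psi_j-\mathrm{id}$ have supremum and Lipschitz constant at most $C\epsilon^{3/4}/(\rho\sigma)\le\epsilon^{1/2}$. Since $\rho_{j+1}<\rho/10$, the induction is complete.

Now put $(I^*,\theta^*)=\psi_{\ell-1}\circ\dots\circ\psi_0(I,\theta)$ and $\Xi=\xi_\ell(I^*)$. The bounds on $\Xi-I$ follow by summation. Suppose $|\im I|\le\alpha/8$ and $\Delta(\Xi)>2$. Then $\re\Xi\in Q$, so $I^*\in D_0$. Also
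\[
|\xi_j(I^*)-\Xi|\le2\epsilon_j^{1/2}<\rho_j/100,
\]
so $I^*\in D_{j+1}$ for each $j<\ell$ in turn. The action of the point to which $\psi_j$ is applied is within $2\epsilon_j^{1/2}$ of $I^*$. Near that point $\psi_j$ is the holomorphic map $\phi_j^{-1}$, and $\xi_\ell$ is holomorphic near $I^*$. This proves (i).

For (ii), follow the real solution of $H_\ell$ that starts at $(I^*,\theta^*)$. Within $\rho_\ell/2$ of $I^*$ we have $|\nabla R_\ell|\le\epsilon_\ell^{3/4}$. For $|t|\le\epsilon_\ell^{-1/4}$ the action therefore moves by at most $\epsilon_\ell^{1/2}$, and the angular velocity is $2\pi\omega(\Xi)+O(\epsilon_\ell^{1/2})$. The image of this solution under $\phi_0^1\circ\dots\circ\phi_{\ell-1}^1$ is the original orbit. The action obtained after applying $\phi_j^1$ stays within $\rho_j/10$ of $I^*$, so at integer times $\psi_j$ undoes $\phi_j^1$. Both claims follow.
\end{proof}

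\subsection{A multiplier that vanishes on the resonances}

From now on $r$ is fixed and $\ell$ is large. Constants may depend on $r$, but not on $\ell$. Put
\[
n=L^{d+1},\qquad A=10d+11,\qquad m_j=\lceil30AL/L_j\rceil,\qquad \beta=\frac{4d+4}{4d+5},
\]
and form the product of small divisors
\begin{equation}
P(\omega)=\prod_{j<\ell}\ \prod_{0<|k|\le K_j}(2\sin\pi k\cdot\omega)^{m_j}.
\end{equation}
It is a weighted analogue, in several variables, of Sudler's sine product~\cite{sudler}. We have $m_j\le C(3/2)^{\ell-j}$ and $K_j\le40L(2/3)^{\ell-j}(\ell-j)^2$. Since $d\ge2$, this gives
\begin{equation}\label{eq:sums}
\sum_jm_jK_j^{d+1}\le Cn,\qquad\sum_jm_jK_j^{(d+1)/2}\le C\sqrt n .
\end{equation}
The size of $P$ varies enormously. Near most points, however, its growth in real directions is subexponential on the scale $1/n$.

\begin{lemma}\label{lem:product}
There is a set $X_0\subset Q$ with $\operatorname{meas}(Q\setminus X_0)\le\alpha$ such that, for $x\in X_0$ and $\xi\in\C^d$, the quotient $f_x(\xi)=P(\omega(\xi))/P(\omega(x))$ satisfies
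\begin{equation}\label{eq:f}
\log|f_x(\xi)|\le C\bigl[1+(n|\xi-x|)^\beta+n|\im\xi|\bigr].
\end{equation}
\end{lemma}

\begin{proof}
We work in tune space. Let $u=\log|P|$ on $\R^d/\Z^d$. We first show that
\begin{equation}\label{eq:incr}
\|u(\cdot+v)-u\|_{L^2}\le C\sqrt{n|v|}\qquad(v\in\R^d).
\end{equation}
The function $g(t)=\log|2\sin\pi t|$ has the Fourier series $-\sum_{l\ge1}l^{-1}\cos2\pi lt$. Let $b,b'$ be positive integers with least common multiple $b''$. By Parseval's identity, the increments of $g(bt)$ and $g(b't)$ under a shift $s$ have inner product
\[
\frac{bb'}{b''^2}\sum_{l\ne0}\frac{\sin^2\pi lb''s}{l^2}\le\pi^2\gcd(b,b')\,|s| .
\]
Moreover $\sum_{b,b'\le Y}\gcd(b,b')\le\sum_{l\le Y}l\,(Y/l)^2\le Y^2(1+\log Y)$. In $u_K(y)=\sum_{0<|k|\le K}g(k\cdot y)$, group the terms into multiples of primitive vectors. Nonparallel vectors give orthogonal functions, so
\[
\|u_K(\cdot+v)-u_K\|_{L^2}^2\le C\sum_{0<|k|\le K}|k||v|\,\frac{K^2}{|k|^2}\Bigl(1+\log\frac K{|k|}\Bigr)\le CK^{d+1}|v| .
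\]
The last step uses $d\ge2$. Since $u=\sum_jm_ju_{K_j}$, Eq.~\eqref{eq:sums} gives Eq.~\eqref{eq:incr}.

Let $\mathcal P_h(v)=c_dh(h^2+|v|^2)^{-(d+1)/2}$ be the Poisson kernel. Convolution with it multiplies $e^{2\pi\mathrm ik\cdot y}$ by $e^{-2\pi h|k|}$. It therefore turns $g(k\cdot y)$ into $\log|2\sin\pi(k\cdot y+\mathrm ih|k|)|-\pi h|k|$. Because $|\sin\pi(t+\mathrm is)|$ increases with $|s|$, Eq.~\eqref{eq:sums} yields
\begin{equation}\label{eq:poisson}
\log|P(\omega)|\le(\mathcal P_h*u)(\re\omega)+Cnh\qquad\text{for }|\im\omega|\le h .
\end{equation}

Put $O_h(y)=\int\mathcal P_h(v)\,|u(y+v)-u(y)|\,dv$. By Eq.~\eqref{eq:incr}, its mean over the torus is at most $C\sqrt{nh}$. We apply Markov's inequality and sum over $\tau=1,2,4,\dots$. For $y$ outside a set of any prescribed small measure, $u(y)$ is finite and $O_{\tau/n}(y)\le C\tau^{3/4}$ for all these $\tau$.

Given such a $y$ and any $\omega\in\C^d$, take the least dyadic $\tau\ge\max\{1,\,n|\im\omega|,\,(n|\omega-y|)^\beta\}$ and set $h=\tau/n$. The inequality $\mathcal P_h(v-v')\le C(1+|v'|/h)^{d+1}\mathcal P_h(v)$ and Eq.~\eqref{eq:poisson} give
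\[
\log|P(\omega)|-u(y)\le C\tau+C\bigl(1+\tau^{1/\beta-1}\bigr)^{d+1}\tau^{3/4}\le C\tau,
\]
since $(d+1)(1/\beta-1)=1/4$. The lemma follows because $\xi\mapsto\omega(\xi)$ is a fixed invertible real affine map.
\end{proof}

Since $\beta<1$, this growth can be absorbed by a band-limited kernel of the classical type due to Ingham~\cite{ingham}. Take a nonzero real even function, supported in the unit ball, of Gevrey index strictly between $1$ and $1/\beta$. The square of its Fourier transform, after normalization, is an entire function $E$ with
\begin{equation}\label{eq:E}
E\ge0\text{ on }\R^d,\qquad\int_{\R^d}E=1,\qquad|E(v)|\le Ce^{2|\im v|-3|v|^\beta}.
\end{equation}
Let $X$ be $X_0$ with the set in Eq.~\eqref{eq:meas} removed. For a large constant $\Gamma\ge2$, put $M=\Gamma n$ and define the multiplier
\begin{equation}\label{eq:chi}
\chi(\xi)=\int_XM^dE\bigl(M(\xi-x)\bigr)f_x(\xi)\,dx .
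\end{equation}
By Eq.~\eqref{eq:f}, $1/P(\omega(x))$ is bounded on $X$. Thus $\chi$ is $P(\omega(\xi))$ times an entire function. It is real on $\R^d$.

\begin{lemma}\label{lem:chi}
For a suitable $\Gamma$ and all large $\ell$:
\begin{enumerate}
\item[(i)] $|\chi(\xi)|\le Ce^{3M|\im\xi|}$ on $\C^d$;
\item[(ii)] $|\chi|\le2$ on $\R^d$, and $\int_Q|1-\chi|\le4\alpha$;
\item[(iii)] $|\chi(\xi)|\le e^{(4-A)L}$ whenever $\Delta(\xi)\le4$ and $|\im\xi|\le L/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $\Gamma$, Eqs.~\eqref{eq:f} and \eqref{eq:E} bound the integrand in Eq.~\eqref{eq:chi} by
\begin{equation}\label{eq:integrand}
CM^d\exp\bigl[3M|\im\xi|-2(M|\xi-x|)^\beta\bigr].
\end{equation}
This gives (i).

For real $\xi$, Cauchy's estimate on balls of radius $1/n$ gives $|f_x(\xi)-1|\le Cn|\xi-x|\,e^{(M|\xi-x|)^\beta}$, with $C$ independent of $\Gamma$. Replacing $f_x$ by $1$ in Eq.~\eqref{eq:chi} thus changes $\chi$ by at most $C/\Gamma$, which we make less than $\alpha$. The resulting function takes values in $[0,1]$. Its integral over $Q$ is $\operatorname{meas}X-o(1)$ as $\ell\to\infty$, because $X$ keeps a distance $\rho_0^{1/8}$ from the boundary of $Q$. Since $\operatorname{meas}(Q\setminus X)\le2\alpha$, (ii) follows.

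For (iii), choose $j$ with $\dist(\xi,Z_j)\le4\rho_j$. If $\rho_j>n^{-2}$, every $x\in X$ satisfies
\[
M|\xi-x|\ge M\rho_j^{1/8}/2\ge n^{3/4}\ge L^{9/4}.
\]
Equation~\eqref{eq:integrand} then gives $|\chi(\xi)|\le C\exp(3L-L^{9/8})$, which suffices.

If $\rho_j\le n^{-2}$, then $j\ge1$ for large $\ell$. So $\xi$ lies within $4\rho_j$ of a hyperplane on which $\chi$ vanishes to order at least $m_j$. Apply the Schwarz lemma on the disc of radius $1/M$ that is centered on this hyperplane, is normal to it and contains $\xi$. Since $4M\rho_j\le4\Gamma\rho_j^{1/2}\le\rho_j^{1/3}$, we get
\[
|\chi(\xi)|\le Ce^{3L}(4M\rho_j)^{m_j}\le Ce^{3L-m_jL_j/30}\le e^{(4-A)L}.\qedhere
\]
\end{proof}

\subsection{Polynomial invariants}

We now prove Theorem~\ref{th:upper}. Let $\kappa=\min\{1,\max\{0,\Delta-3\}\}$, which has Lipschitz constant at most $e^{L/10}$. With $\Xi_0=1$, define
\begin{equation}\label{eq:w}
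w_i=\kappa(\Xi)\,\chi(\Xi)\,\Xi_i,\qquad i=0,\dots,d .
\end{equation}
We regard $w_i$ as a function of the scaled original coordinates $\zeta=z/r$ on the tube $|\im\zeta|\le\varrho=c_*L/M$. Since $\Xi$ is Lipschitz and real at real points, a small constant $c_*$ ensures $|\im\Xi|\le L/M$. The function $w_i$ vanishes unless $\re\Xi\in Q$. Its support therefore lies well inside the domain of the coordinates $(I,\theta)$, and we extend it by zero to the whole tube.

\emph{Invariance.} By Lemma~\ref{lem:chi} and Cauchy's estimate, $\kappa(\xi)\chi(\xi)\xi_i$ has Lipschitz constant at most $C(M+e^{L/10})\le e^{L/5}$ on $\R^d$. If $\kappa(\Xi)\ne0$ at a real point, Lemma~\ref{lem:kam}(ii) shows that $w_i$ changes by at most $2e^{-3L/10}$ over any $|t|\le e^{L/4}$ turns. For an arbitrary $z\in\mathcal A_r$, we apply this with $t=1$ at $z$, or with $t=-1$ at $Fz$. If neither point qualifies, $w_i$ vanishes at both. The one-turn change is thus at most $2e^{-3L/10}$ on all of $\mathcal A_r$.

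\emph{Closeness to $J_i$.} For fixed real $\theta$, the map $I\mapsto\Xi$ changes measure by a factor of at most $2$. As $r\to0$, we have $\Xi_i-J_i/r^2=o(1)$ where $\Xi\in Q$, and the rest of $\mathcal A_r$ has relative volume at most $d\alpha+o(1)$. Both estimates are uniform in $\ell$. Together with Lemma~\ref{lem:chi}(ii) and (iii), they give $\langle(w_i-J_i/r^2)^2\rangle\le C_d\alpha$ for small $r$ and large $\ell$, where $C_d$ depends only on $d$. We choose $\alpha$ so that $C_d\alpha\le\eta^2/4$.

\emph{Approximation.} We use the principle that a small $\bar\partial$-derivative implies good polynomial approximation~\cite{dynkin}. On the tube, Lemma~\ref{lem:chi}(i) bounds $w_i$ and its Lipschitz constant by $e^{4L}$. Where $\Delta(\Xi)<3$, the function is zero. Where $\Delta(\Xi)>2$, Lemma~\ref{lem:kam}(i) gives $\bar\partial w_i=\chi(\Xi)\,\Xi_i\,\bar\partial(\kappa\circ\Xi)$, and this vanishes for $\Delta(\Xi)>4$. By Lemma~\ref{lem:chi}(iii),
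\[
|\bar\partial w_i|\le e^{(5-A)L}\quad\text{almost everywhere.}
\]

Mollify $w_i$ in all $4d$ real variables at the scale $e^{-5L}$, and call the result $\tilde w$. Then $|\tilde w-w_i|\le e^{-L}$ for $|\im\zeta|\le\varrho/2$. Let $U$ be a derivative of $\tilde w$ of order $2d+1$ in real directions. Since $5(2d+1)=A-6$,
\[
|U|\le Ce^{(A-2)L},\qquad|\bar\partial U|\le Ce^{-L}.
\]
For $0\ne\tau\in\R^{2d}$, put $\mathbf e=-\tau/|\tau|$. The function $U$ has bounded support in the real directions, so
\[
\frac d{ds}\int_{\R^{2d}}U(x+\mathrm is\mathbf e)\,e^{-\mathrm i\tau\cdot x-s|\tau|}dx
=-2\mathrm i\int_{\R^{2d}}(\mathbf e\cdot\bar\partial U)(x+\mathrm is\mathbf e)\,e^{-\mathrm i\tau\cdot x-s|\tau|}dx .
\]
Integrating over $0\le s\le\varrho/2$, we find that the Fourier transform $\hat w$ of $\tilde w$ on $\R^{2d}$ obeys
\[
|\tau|^{2d+1}|\hat w(\tau)|\le C\bigl(e^{(A-2)L-\varrho|\tau|/2}+e^{-L}\bigr).
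\]
Let $T=2AL/\varrho$, which is a constant multiple of $L^{d+1}$. The frequencies $|\tau|>T$ contribute at most $Ce^{-L}$ to the inversion integral. In the remaining part, replace $e^{\mathrm i\tau\cdot\zeta}$ by its Taylor polynomial of degree $\lceil C'T\rceil$. Since $|\hat w|\le C$, the error for $z\in\mathcal A_{2r}$ is at most $CT^{2d}e^{-T}$ when $C'$ is a large constant. Taking real parts, we obtain polynomials $W_i$ with
\begin{equation}\label{eq:approx}
\deg W_i\le C''L^{d+1},\qquad|W_i/r^2-w_i|\le Ce^{-L}\ \text{ on }\mathcal A_{2r}.
\end{equation}

Given $N$, take the largest $\ell$ with $C''L_\ell^{d+1}\le N$. Because $L_{\ell+1}=\frac32L_\ell$, we have $e^{-L/4}\le\delta_N$ for a suitable $c>0$. Parts (a) and (b) now follow from Eq.~\eqref{eq:approx} and the corresponding properties of $w_i$.

If $W_0(z)\ge r^2/2$, then $\kappa(\Xi)\ne0$ and $W_i/W_0=\Xi_i+O(e^{-L})$ at $z$. For small $r$ the angles $\theta$ are uniformly close to the betatron phases along the orbit, so Lemma~\ref{lem:kam}(ii) gives (c). Finally, $F$ has entered only through $\nu$, $B$ and bounds on $\Phi$ and $R_0$. This gives the stated uniformity.\qed

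\section{Optimality of the rate}\label{sec:lower}

The proof of Theorem~\ref{th:lower} is a quantitative form of Poincar\'e's argument against first integrals~\cite{poincare}. Each driven resonance imposes a condition on an AI. About $K^{d+1}$ resonances of order $K$ cross a typical line in tune space, and a polynomial of much lower degree can meet all these conditions only by being nearly constant on the line.

We scale $z$ by $r$ and $W$ by $r^2$. Then $J=I\in[0,1]^d$, and $F_0$ has the tunes $\omega(I)=\nu+r^2BI$. Let $K=\lceil(N/\gamma)^{1/(d+1)}\rceil$, where the constant $\gamma\in(0,1)$ is fixed below. Constants do not depend on $N$.

\subsection{Resonances on a line}

Choose an index $l$ with $(B^{-1})_{1l}\ne0$, and a parallelepiped $\Pi=I_c+B^{-1}[0,b]^d\subset[1/4,1/2]^d$ that depends only on $B$. It is a union of segments on which $t=\omega_l$ varies and the other tunes $y\in\R^{d-1}$ are fixed. Along each segment, $I_1$ changes linearly by $b(B^{-1})_{1l}$. We take
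\begin{equation}\label{eq:eta0}
\eta_0^2=\tfrac1{25}\,b^2(B^{-1})_{1l}^2\operatorname{meas}\Pi .
\end{equation}
Fix a basis $v_1,\dots,v_d$ of $\R^d$ with all entries at least $1$. Choose $0<\mu\le1/2$ such that $\mu|x|\le\frac14\max_i|v_i\cdot x|$ for all $x\in\R^d$. For a constant $C_1\ge4$, let
\[
\mathcal K_i=\Bigl\{k\in\Z^d:\Bigl|\frac{\mu k}{C_1K}-v_i\Bigr|\le\mu\Bigr\},\qquad\mathcal K=\bigcup_i\mathcal K_i .
\]
Each $k\in\mathcal K$ has all entries at least $K$, and $|k|\le CK$. A \emph{node of type $i$} is a point where $k\cdot\omega\in\Z$ for some $k\in\mathcal K_i$.

\begin{lemma}\label{lem:nodes}
There is $C_1$ such that, for large $K$, at least half of the segments (in measure) have the following property. Every subinterval $V$ of $t$-length $K^{-d}$ contains the centers of at least $K/(12C_1)$ intervals of half-length $s=C_1K^{-d-1}$, at mutual distance at least $s$, each of which contains nodes of all $d$ types.
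\end{lemma}

\begin{proof}
Let $k'$ denote $k$ without its $l$th entry. For a small constant $c_1$, at least half of the values of $y$ satisfy $\dist(k'\cdot y,\Z)\ge c_1K^{1-d}$ for all $0<|k'|\le K$. Indeed, the other values have measure $O(c_1)$ per unit cube. Fix such a $y$, and consider the lattices
\[
\mathcal L'=\{(k'/K,\;K^{d-1}(k'\cdot y-m))\},\qquad
\mathcal L_t=\{(k/K,\;K^d(k_lt+k'\cdot y-m))\},
\]
with integer $k$ and $m$. The lattice $\mathcal L'$ has no nonzero vector shorter than $c_1$. By Minkowski's first theorem, its sublattices of every rank have covolume at least a constant $c_2\in(0,1]$.

We use the following special case of the nondivergence theorem of Kleinbock and Margulis~\cite[Theorem 5.2]{km}. Let $\mathcal L_t=g(t)\Z^{d+1}$ with $g(t)$ invertible, and let $0<\epsilon\le\rho\le1/(d+1)$. Suppose that, for each nonzero primitive subgroup of $\Z^{d+1}$, the exterior product $w(t)$ of the images of a basis is affine in $t$ and satisfies $\sup_V|w|\ge\rho$. Then $\mathcal L_t$ has a nonzero vector shorter than $\epsilon$ on at most a fraction $C_d\epsilon/\rho$ of $V$.

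To check the hypothesis, let $e_*$ be the last coordinate vector. If $k_l=0$ on the subgroup, then $w$ is obtained from a multivector of $\mathcal L'$ by stretching $e_*$ by the factor $K$, so $|w|\ge c_2$. Otherwise choose a basis in which only one vector has $k_l\ne0$. The exterior product of the images of the other vectors has the form $w'+Ke_*\wedge w''$, where $w'$ and $w''$ involve neither $e_l$ nor $e_*$, and $|w'|^2+|w''|^2\ge c_2^2$. (In rank one, $w'=1$ and $w''=0$.) The part of $w(t)$ that contains $e_l$ has norm at least $|w''|$. Also $|dw/dt|\ge K^d|w'|$. Hence $\sup_V|w|\ge c_2/4$.

It follows that, on at least half of $V$, the unimodular lattice $\mathcal L_t$ has no nonzero vector shorter than a fixed constant. By Minkowski's second theorem, its covering radius is then at most a constant, which we take as $C_1$. A lattice point within $C_1$ of $(C_1v_i/\mu,0)$ gives $k\in\mathcal K_i$ with $\dist(k\cdot\omega,\Z)\le C_1K^{-d}$. Since $k_l\ge K$, there is a node of type $i$ within $s$ of $t$. A maximal $3s$-separated set of such $t$ has at least $K^{-d}/(12s)$ elements, which proves the lemma.
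\end{proof}

\subsection{The condition at each resonance}

Let $F_N=\Psi\circ F_0$, where $\Psi$ is the flow for the time $\varepsilon=e^{-\Theta K}$ of the polynomial
\[
g=\sum_{k\in\mathcal K}\re\prod_i(p_i+\mathrm iq_i)^{k_i}
=\sum_{k\in\mathcal K}\Bigl[\prod_i(2I_i)^{k_i/2}\Bigr]\cos k\cdot\theta .
\]
On any fixed complex ball, $g$ and its first two derivatives are bounded by $e^{CK}$. For a large constant $\Theta$, the maps $F_N$ therefore converge to $F_0$ as required. Also $F_N=F_0+O(|z|^4)$ for large $N$.

Suppose that $W$ has degree at most $N$, that $\langle(W-I_1)^2\rangle\le\eta_0^2$, and that $|W\circ F_N-W|\le\varepsilon^2$ on the aperture. It suffices to reach a contradiction for large $N$.

The aperture is convex. Markov's polynomial inequality~\cite{wilhelmsen}, and the comparison of the $L^2$ and supremum norms that follows from it, bound $W$ and its first two derivatives by $N^C$ there. Below, $\lesssim$ hides factors $e^{CK}$ with $C$ independent of $\Theta$. We work on a fixed neighborhood of $\Pi$ whose closure lies in $(0,1)^d$, and shrink it slightly when necessary.

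Since $F_0$ preserves the actions, $|W\circ\Psi-W\circ F_0^{-1}|\le\varepsilon^2$. Expanding in $\varepsilon$ and taking the $k$th harmonic in $\theta$, we get
\begin{equation}\label{eq:first}
\bigl|(1-e^{-2\pi\mathrm ik\cdot\omega(I)})\,W_k(I)+\varepsilon\{W,g\}_k(I)\bigr|\lesssim\varepsilon^2 .
\end{equation}
Let $k\ne0$. Within $C\sqrt\varepsilon$ of any $I$ there is a point with $\dist(k\cdot\omega,\Z)\ge\sqrt\varepsilon$. At that point Eq.~\eqref{eq:first} gives $|W_k|\lesssim\sqrt\varepsilon$, and the gradient bound carries this estimate to $I$.

Let $\overline W(I)$ be the mean of $W$ over the angles. It is a polynomial in $I$ of degree at most $N/2$. Since $W$ has at most $(2N+1)^d$ harmonics, $|W-\overline W|\lesssim\sqrt\varepsilon$. Difference quotients with step $\varepsilon^{1/4}$, together with the bound on second derivatives, give $|\nabla(W-\overline W)|\lesssim\varepsilon^{1/4}$.

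On the resonance $k\in\mathcal K$, the first term of Eq.~\eqref{eq:first} vanishes, so $|\{\overline W,g\}_k|\lesssim\varepsilon^{1/4}$. This harmonic has modulus $\frac12|k\cdot\nabla\overline W|\prod_i(2I_i)^{k_i/2}$, and the product is at least $e^{-CK}$. For large $\Theta$ we conclude that
\begin{equation}\label{eq:node}
|k\cdot\nabla\overline W(I)|\le e^{-2K}\qquad\text{whenever }k\in\mathcal K\text{ and }k\cdot\omega(I)\in\Z .
\end{equation}

\subsection{End of the proof}

Fix a segment and an interval $V$ as in Lemma~\ref{lem:nodes}. Let $G_i(t)=v_i\cdot\nabla\overline W$ along the line, and write $\|G\|=\max_i|G_i|$. By Eq.~\eqref{eq:node} and the choice of $\mu$,
\begin{equation}\label{eq:type}
|G_i|\le\tfrac14\|G\|+e^{-2K}\qquad\text{at each node of type }i .
\end{equation}

The polynomials $G_i$ have degree at most $N$, and are bounded by $N^C$ on an interval that extends a fixed distance beyond the segment. The Bernstein--Walsh inequality gives $\|G(t)\|\le N^Ce^{CN|\im t|}$ for complex $t$ near the segment. Let $m=\lfloor K/(12C_1(d^2+1))\rfloor$, and let $Y$ be the Taylor polynomial of $G$ of degree $m-1$ at the center of $V$. Cauchy's estimate on the disc of radius $\lambda K^{-d}$, with a constant $\lambda\ge2$, shows that within $K^{-d}$ of the center
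\[
\|G-Y\|\le2N^Ce^{C\lambda\gamma K}\lambda^{-m}\le e^{-2K}.
\]
For the last inequality we first choose $\lambda$ large and then $\gamma$ small.

Those polynomials $Y_i\pm Y_{i'}$, $i<i'$, that are not identically zero have at most $d^2m$ zeros in total. At least $m$ of the intervals in Lemma~\ref{lem:nodes} contain none of these zeros. On such an interval the ordering of $|Y_1|,\dots,|Y_d|$ does not change, so a single index $i$ realizes $\|Y\|$ throughout. At the node of type $i$ in that interval, Eq.~\eqref{eq:type} forces $\|Y\|\le3e^{-2K}$.

We thus have $m$ points, at mutual distance at least $s$, where $Y$ is this small. Lagrange interpolation gives, on $V$,
\[
\|Y\|\le3e^{-2K}\sum_{j=0}^{m-1}\frac{(2K^{-d}/s)^{m-1}}{j!\,(m-1-j)!}
=3e^{-2K}\,\frac{(4K/C_1)^{m-1}}{(m-1)!}\le3e^{-K}.
\]
Since $V$ was arbitrary, $|\nabla\overline W|\le Ce^{-K}$ on the whole segment. So $\overline W$ is constant up to $o(1)$ on at least half of the segments. The variance of $I_1$ on a segment is $b^2(B^{-1})_{1l}^2/12$. By Jensen's inequality,
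\[
\eta_0^2\ge\langle(W-I_1)^2\rangle\ge\int_\Pi(\overline W-I_1)^2dI
\ge\tfrac1{24}\,b^2(B^{-1})_{1l}^2\operatorname{meas}\Pi-o(1).
\]
This contradicts Eq.~\eqref{eq:eta0}. The one-turn error therefore exceeds $\varepsilon^2=e^{-2\Theta K}$, which proves Theorem~\ref{th:lower}.\qed

\section{Application in lattice design}

A lattice of linear elements and thin multipoles has a polynomial symplectic one-turn map. Theorem~\ref{th:upper} applies to it whenever the linear motion is stable and the conditions on $\nu$ and $B$ hold. For on-momentum transverse motion, $d=2$, an error $\delta$ is reached at an order proportional to $\log^3(1/\delta)$. By part (a), the condition $W_0\ge r^2/2$ holds on at least a fraction $1-4\eta^2$ of the aperture. There, Eq.~\eqref{eq:tune} gives the tunes as rational functions of the initial condition, with the same rate of convergence.

AIs that attain this rate in mean square can be found without following the proof. Let $Z$ be the vector of all monomials of degree at most $N$, including the constant. Write $W=V^TZ$ and $J_i=(V^{(2)})^TZ$, and minimize
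\begin{equation}\label{eq:ls}
\langle(W-J_i)^2\rangle+\lambda^2\langle(W\circ F-W)^2\rangle .
\end{equation}
The minimizer is given by a single linear solve,
\begin{equation}\label{eq:solve}
V=(\mathbf G+\lambda^2\mathbf D)^{-1}\mathbf GV^{(2)},\qquad
\mathbf G=\langle ZZ^T\rangle,\qquad
\mathbf D=\langle(Z\circ F-Z)(Z\circ F-Z)^T\rangle,
\end{equation}
where $Z\circ F$ is not truncated. The matrix to be inverted is positive definite at every order and every tune. For $0<\lambda\le\eta/\delta_N$, the polynomial $W_i$ of Theorem~\ref{th:upper} makes the expression~\eqref{eq:ls} at most $2\eta^2r^4$. Hence the solution~\eqref{eq:solve} satisfies
\[
\langle(W-J_i)^2\rangle\le2\eta^2r^4,\qquad
\langle(W\circ F-W)^2\rangle\le2\eta^2r^4/\lambda^2 .
\]
At $\lambda=\eta/\delta_N$, its rms one-turn fluctuation is at most $\sqrt2\,r^2\delta_N$. The idea of fitting invariants by least squares is not new. Ruth and Bindel~\cite{ruth} do this in kernel spaces, and Refs.~\cite{zolkin,li2026} minimize a residual over the free coefficients of the series. What Theorem~\ref{th:upper} adds is a guaranteed rate.

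The closest earlier results on a fixed domain are the smooth integrals of KAM theory, obtained for flows by P\"oschel~\cite{poschel} and by Chierchia and Gallavotti~\cite{cg}, and their Gevrey refinement by Popov~\cite{popov}. These functions are conserved exactly on a Cantor family of tori, and they are not polynomials. For tori with Diophantine exponent $\tau$, the Gevrey index obtained is at least $\tau+2$, and a family of positive measure requires $\tau>d$ for a map. A function of Gevrey index $s$ is guaranteed a polynomial approximation rate $\exp(-cN^{1/s})$. That regularity alone thus gives exponents below $1/(d+2)$. The exponent $1/(d+1)$ is reached here because the multiplier~\eqref{eq:chi} cancels each high-order resonance with a zero of low multiplicity, instead of suppressing a whole gap around it.

The results have several limits. The constants $r_0$, $c$ and $N_0$ have not been evaluated and no numerical test has been made, so we make no claim about a particular machine or about the edge of its dynamic aperture. The polynomials of Theorem~\ref{th:upper} are not Taylor truncations. They are nearly zero in the resonance layers, near the planes $J_i=0$ and near the edge of $\mathcal A_r$, so they neither describe islands nor confine the particles that start there. In Theorem~\ref{th:lower} the map depends on $N$. The theorem shows that the uniform estimate is optimal, while individual maps, such as integrable ones, can do better.

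\section{Conclusion}

On a fixed small aperture, a non-integrable analytic one-turn map with nondegenerate tune shift and no low-order resonance has polynomial AIs of arbitrarily high accuracy. In $d\ge2$ degrees of freedom, the smallest one-turn error that can be guaranteed at order $N$ lies between $\exp(-CN^{1/(d+1)})$ and $\exp(-cN^{1/(d+1)})$, and one linear least-squares problem attains the upper bound in mean square. In this regime, the deterioration of order-by-order AIs does not mean that better AIs fail to exist.

\end{document}
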